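\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ST}{ST}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
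\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kt}{K^{[t]}}

\title[A short proof of $\Theta$-reductivity and $S$-completeness]{A short proof of $\Theta$-reductivity and $S$-completeness for adjoint Fano foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the valuative criteria of $\Theta$-reductivity and $S$-completeness for $t$-K-semistable adjoint Fano foliated structures, formulated by Papazachariou. Both follow from one comparison with ordinary log pairs, which we obtain from vanishing theorems and the fibre product trick. The original statements need a correction: the foliation may acquire zeros along a divisor of the limit fibre, and this divisor must be kept as a boundary. We show, using pencils of plane cubics, that both criteria are false without this correction.
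\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The existence of a separated good moduli space is governed by two extension properties in codimension two, $\Theta$-reductivity and $S$-completeness \cite{AHLH23}. For K-semistable Fano varieties they were established in \cite{BX19,ABHLX20}.

An adjoint Fano foliated structure consists of a normal projective variety $X$, an algebraically integrable foliation $\F$ and a rational number $0<t<1$ for which
\[
-\Kt_{X,\F}:=-(1-t)K_X-tK_\F
\]
is ample. Papazachariou introduced $t$-K-semistability for these structures in \cite{Pap26a}, and the two extension properties are the main theorems of \cite{Pap26b}. The argument there develops a Ding theory for filtrations, inversion of adjunction for ideals and an extraction theorem. It rests on the foliated minimal model program of \cite{CHL24,CHL25} and on the reduction to special test configurations. Here we give a shorter argument that treats both properties together.

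One point in the statements needs care. In a family of foliations, the restriction of $K_\F$ to a fibre $X_p$ is $K_{\F_p}+\Gamma_p$, where $\F_p$ is the induced saturated foliation and $\Gamma_p\ge0$ is the \emph{different}. The admissible families of \cite{Pap26b} are required to have $\Gamma_p=0$ for all $p$. We call a family \emph{weakly admissible} when this requirement is dropped, and we give each fibre the boundary $t\Gamma_p$; see Section \ref{sec:families}. Let $R$ be a DVR essentially of finite type over an algebraically closed field $k$ of characteristic zero.

\begin{theorem}[$\Theta$-reductivity. See Theorem \ref{thm:main}]\label{thm:theta}
Consider a weakly admissible family over $\Spec R$ with $t$-K-semistable geometric fibres, and a special test configuration of its generic fibre with $\DF^{[t]}=0$. The resulting family over $\Theta_R^\circ$ has a unique weakly admissible extension to $\Theta_R$, and all geometric fibres of the extension are $t$-K-semistable.
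\end{theorem}

\begin{theorem}[$S$-completeness. See Theorem \ref{thm:main}]\label{thm:S}
Consider two weakly admissible families over $\Spec R$ with $t$-K-semistable geometric fibres, and an isomorphism of their generic fibres. The resulting family over $\ST_R^\circ$ has a unique weakly admissible extension to $\ST_R$, and all geometric fibres of the extension are $t$-K-semistable.
\end{theorem}

These theorems apply to every family considered in \cite[Theorems 1.1 and 1.2]{Pap26b}, and no finite extension of $R$ is needed. When the differents of the extension vanish, they give exactly the conclusions stated there. This holds, for instance, if the given families are admissible and a special fibre is $t$-K-polystable (Remark \ref{rem:poly}). However, \cite{Pap26b} asserts that the extension is always admissible. We do not prove that assertion, because it is false.

\begin{theorem}[See Section \ref{sec:example}]\label{thm:example}
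Let $0<t<\frac12$. There are admissible families of foliations on $\PP^2$, over $\Theta_R^\circ$ and over $\ST_R^\circ$, which satisfy the hypotheses of \cite[Theorems 1.1 and 1.2]{Pap26b} and have no admissible extension, even after a finite extension of $R$.
\end{theorem}

Our main tool is Theorem \ref{thm:compare}. Given an adjoint Fano family over a curve germ with klt special fibre $X_0$, it produces an \emph{ordinary} plt log Fano pair $(X,X_0+\Lambda)$ whose log discrepancies are at most $1/(1-t)$ times the mixed ones. This gives inversion of adjunction at once. Applied after adding a basis type divisor, it reduces finite generation to \cite{BCHM10}. Basis type divisors also show directly that the new fibre is normal and semistable (Proposition \ref{prop:tc}).

We use no result of \cite{Pap26b} and run no foliated minimal model program. From \cite{Pap26a} we take only the valuative criterion. Its proof does use that program, but it serves here only to translate the definition of semistability. Beyond standard facts on log pairs, the other inputs are weak toroidalisation \cite{AK00}, a global generation theorem of Popa and Schnell \cite{PS14}, and a uniform estimate of Blum and Jonsson \cite{BJ20}.

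Several ideas are borrowed. Finite generation via basis type divisors is the method of Blum and Xu \cite{BX19}, and we construct the extension as in \cite{ABHLX20}. Abban and Hattori \cite[\S5]{AH26} use equivariant bases to reduce the same criteria for linear systems to ordinary pairs. Treating a multiple of $K_\F$ as part of a generalised boundary is a central device of \cite{CHL24,CHL25}, and the latter shows that adjoint Fano structures with mild singularities live on varieties of Fano type. Those papers obtain the required positivity from a $K_\F$-MMP. We obtain it from Viehweg's fibre product trick \cite{Vie83}; see \cite{Dru17} for an earlier use of weak positivity for $K_\F$. The inversion of adjunction in Theorem \ref{thm:compare} is a version of \cite[Theorems 1.3 and 5.9]{Pap26b}, and Proposition \ref{prop:tc} is an analogue of \cite[Lemma 3.1]{LWX21}.

\subsection*{Structure of the paper}
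Section \ref{sec:prelim} fixes notation, and Section \ref{sec:families} treats families and adjunction. Section \ref{sec:compare} proves the comparison theorem, and Section \ref{sec:tc} applies it to test configurations. Theorems \ref{thm:theta} and \ref{thm:S} are proved in Section \ref{sec:main}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

We fix $t$ throughout. Results cited over $\mathbb C$ are used over $k$ by the Lefschetz principle. Foliations are saturated and algebraically integrable, divisors have rational coefficients, and $m$ is a sufficiently divisible positive integer. A \emph{valuation} on $X$ means $b\ord_E$, with $E$ a prime divisor over $X$ and $b\ge0$ an integer. The restriction of such a valuation to a subfield has the same form \cite[Lemma 4.1]{BHJ17}. We identify a scheme over the local ring of a curve with a spreading out over a small affine neighbourhood.

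\subsection{Adjoint foliated structures and log discrepancies}
A \emph{triple} $(X,\F,\Delta)$ consists of a normal quasi-projective variety, a foliation and an effective divisor such that $\Kt_{X,\F}+\Delta$ is $\Q$-Cartier. Let $\mu\colon Y\to X$ be birational, with $Y$ normal, and let $E\subset Y$ be a prime divisor. Put $\varepsilon(E)=0$ if $E$ is invariant under the induced foliation $\F_Y$, and $\varepsilon(E)=1$ otherwise. The \emph{mixed log discrepancy} is
\[
A_{X,\F,\Delta}(E)=1-t+t\varepsilon(E)+\coeff_E\bigl(\Kt_{Y,\F_Y}-\mu^*(\Kt_{X,\F}+\Delta)\bigr).
\]
We extend it homogeneously to valuations, and write $A_{X,\Delta}$ for the ordinary log discrepancy. The triple is \emph{lc}, respectively \emph{klt}, if these numbers are nonnegative, respectively positive, for all $E$. An invariant prime divisor with coefficient $1-t$ in $\Delta$ has log discrepancy zero. If every other $E$ has positive log discrepancy, we say that the triple is \emph{plt}.

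Let $\sigma\ne0$ be a rational section of $-m(\Kt_{X,\F}+\Delta)$, and let $\dv_Y\sigma$ be its divisor as a rational section of $-m\Kt_{Y,\F_Y}$. The definition gives
\begin{equation}\label{eq:crepant}
A_{X,\F,\Delta}(E)-\tfrac1m\ord_E(\sigma)=1-t+t\varepsilon(E)-\tfrac1m\coeff_E(\dv_Y\sigma).
\end{equation}
So the left side depends neither on the birational model $X$ nor on $\Delta$.

\subsection{Toroidal models}
Let $Y$ be smooth and let $\Sigma=\sum E_i$ be a reduced simple normal crossing (snc) divisor. We call $(Y,\Sigma,\F_Y)$ \emph{log regular} if $T_{\F_Y}\cap T_Y(-\log\Sigma)$ is a subbundle of $T_Y(-\log\Sigma)$. The determinant of this subbundle is $\cO_Y(-P)$, where $P=K_{\F_Y}+\sum\varepsilon(E_i)E_i$.

\begin{lemma}\label{lem:regular}
Let $(X,\F,\Delta)$ be a triple with log discrepancy $A$, and let $\mu\colon Y\to X$ be a birational morphism with $(Y,\Sigma,\F_Y)$ log regular. Define $N$ by
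\begin{equation}\label{eq:N}
(1-t)(K_Y+\Sigma)+tP=\mu^*(\Kt_{X,\F}+\Delta)+N.
\end{equation}
Then $\coeff_{E_i}N=A(E_i)$, and every valuation $v$ with a centre on $Y$ satisfies
\[
A(v)\ge v(N)+(1-t)A_{Y,\Sigma}(v).
\]
\end{lemma}

\begin{proof}
The first assertion is the definition. If $E$ lies on $\nu\colon Y'\to Y$, the two sides of the inequality for $\ord_E$ differ by $t\coeff_E(K_{\F_{Y'}}+\varepsilon(E)E-\nu^*P)$. By the subbundle condition, a local generator of $\cO_Y(P)$ is the restriction of a logarithmic form. The pullback of this form has at most a logarithmic pole along $E$. Hence the coefficient is nonnegative.
\end{proof}

Choose a normal projective compactification $\overline X$ of $X$ and a dominant rational map inducing $\F$. Weak toroidalisation \cite[Theorem 2.1]{AK00} gives a birational morphism $\mu\colon Y\to\overline X$ and a model $f\colon(Y,\Sigma)\to(B,\Sigma_B)$ of this map which is a toroidal morphism of projective snc pairs. This means that $f$ is monomial in suitable formal coordinates adapted to the boundaries. We can arrange that $\Sigma$ contains the exceptional divisors and the preimage of $\Supp\Delta$. We call this a \emph{toroidal model}. It is log regular, with
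\[
P=K_Y+\Sigma-f^*(K_B+\Sigma_B).
\]
Over $X$, the divisor $N$ is supported on $\Sigma$. A prime divisor is non-invariant exactly when it dominates $B$, and we then call it \emph{horizontal}.

If the triple is lc, Lemma \ref{lem:regular} shows that every $E$ with $A(E)=0$ is an lc place of $(Y,\Sigma)$. So these divisors have finitely many centres on $X$, the \emph{lc centres}.

\begin{lemma}\label{lem:product}
Let $(X,\F,\Delta)$ and $(\X,\F_\X,\Delta_\X)$ be triples such that $k(\X)=k(X)(s)$, the variable $s$ is regular on $\X$, and $\F_\X$ is the transform of $\F$ on the fibres of $X\times\A^1\to\A^1$. For a rational section $\sigma\ne0$ of $-m(\Kt_{X,\F}+\Delta)$, regard $\tilde\sigma=\sigma\otimes(s\partial_s)^{m(1-t)}$ as a rational section of $-m(\Kt_{\X,\F_\X}+\Delta_\X)$. If a valuation $w$ on $\X$ restricts to a valuation $v$ on $X$, then
\[
A_{\X,\F_\X,\Delta_\X}(w)-\tfrac1m w(\tilde\sigma)\ \ge\ A_{X,\F,\Delta}(v)-\tfrac1m v(\sigma).
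\]
Moreover, $\frac1m(v(\sigma)-w(\tilde\sigma))$ is independent of $\sigma$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:crepant} we may take $\X=X\times\A^1$ and $\Delta_\X=\Delta\times\A^1+(1-t)X\times0$. Then $w(\tilde\sigma)=v(\sigma)$. Write $v=b\ord_E$ with $E\subset Y$. Shrink $Y$ around the generic point of $E$ so that $(Y,E,\F_Y)$ is log regular and $N=A_{X,\F,\Delta}(E)E$. Now apply Lemma \ref{lem:regular} to $w$ and $(Y\times\A^1,\,E\times\A^1+Y\times0)$, for which \eqref{eq:N} gives the divisor $N\times\A^1$.
\end{proof}

\subsection{K-semistability and basis type divisors}
Let $L$ be an ample divisor on a normal projective variety $X$, and put $N_m=h^0(X,mL)$. Filtrations $\cG$ of the section ring are decreasing, left continuous, multiplicative and linearly bounded, with $\cG^0$ the whole ring. Let $S_m(\cG)$ be the sum of the jumping numbers in degree $m$, divided by $mN_m$.

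\begin{theorem}[{\cite[Lemma 2.9 and Corollary 2.10]{BJ20}}]\label{thm:BJ}
The limit $S(\cG)=\lim S_m(\cG)$ exists. For each $0<c<1$ there is $m_0$ such that $cS_m(\cG)\le S(\cG)$ for all $m\ge m_0$ and all $\cG$.
\end{theorem}

A basis $(\sigma_i)$ of $H^0(X,mL)$ has the \emph{basis type divisor} $D=\frac1{mN_m}\sum\dv\sigma_i$. For the filtration defined by a valuation $v$, the number $S_m(v)$ is the maximum of $v(D)$, attained by any basis compatible with the filtration. If $v$ is nontrivial, then $S(v)>0$.

\begin{definition}
A projective triple $(X,\F,\Delta)$ with $L=-(\Kt_{X,\F}+\Delta)$ ample is \emph{$t$-K-semistable} if $A_{X,\F,\Delta}(v)\ge S(v)$ for every valuation $v$.
\end{definition}

For $\Delta=0$, the valuative criterion \cite[Theorem 1.4]{Pap26a} states that this is equivalent to the definition in \cite{Pap26a,Pap26b}, namely $\DF^{[t]}\ge0$ for all normal foliated test configurations. By Theorem \ref{thm:BJ}, semistability is also equivalent to the following condition.
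\begin{equation}\label{eq:basis}
\begin{gathered}
\text{For each rational $0<c<1$ and all large $m$, the triple $(X,\F,\Delta+cD)$}\\
\text{is klt for every basis type divisor $D$ of degree $m$.}
\end{gathered}
\end{equation}
This condition is unchanged by an extension of algebraically closed fields, since a violation can be spread out and specialised.

\subsection{The stacky test curves}\label{sec:curves}
Let $\pi$ be a uniformiser of $R$ and $K$ its fraction field. The stacks $\Theta_R$ and $\ST_R$ are the quotients by $\G_m$ of the regular surfaces
\[
T=\Spec R[s]\quad(\text{case }\Theta),\qquad T=\Spec R[s,u]/(su-\pi)\quad(\text{case }S),
\]
where $s$ has weight $-1$ and $R$ has weight $0$. In case $\Theta$ we put $u=\pi$. In both cases $s,u$ are regular parameters at the point $o=\{s=u=0\}$, and $\{s\neq0\}=\Spec R\times\G_m$.

A family over $\Theta_R^\circ$ or $\ST_R^\circ$ is an equivariant family over $T^\circ=T\setminus\{o\}$. In case $\Theta$ this is a family over $R$ with a test configuration of its generic fibre. In case $S$ it is two families over $R$ with identified generic fibres.

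\section{Admissible families and the different}\label{sec:families}

\begin{definition}
Let $T$ be a regular scheme essentially of finite type over $k$. A \emph{weakly admissible family} is a flat projective morphism $X\to T$ with normal connected geometric fibres, together with a foliation $T_\F\subset T_{X/T}$, such that:
\begin{enumerate}
\item $-\Kt_{X/T,\F}=-(1-t)K_{X/T}-tK_\F$ is $\Q$-Cartier and ample over $T$;
\item $T_\F$ is a subbundle of $T_{X/T}$ at the generic point of each fibre.
\end{enumerate}
\end{definition}

When $\dim T=1$, condition (2) follows from saturation. On the smooth locus of $X\to T$, the sheaf $\det T_\F$ is locally generated by a relative multivector field $\xi$ with no zeros in codimension one. By (2), $\xi$ restricts to a nonzero multivector field on each geometric fibre $X_p$. This restriction defines the induced foliation $\F_p$, and its divisor of zeros is the \emph{different} $\Gamma_p$ (compare \cite{CS25}). Thus
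\[
\Kt_{X/T,\F}|_{X_p}=\Kt_{X_p,\F_p}+t\Gamma_p .
\]
By the \emph{fibre} of the family we mean the triple $(X_p,\F_p,t\Gamma_p)$.

Every admissible family over a DVR in the sense of \cite[\S3]{Pap26b} is weakly admissible. A weakly admissible family is admissible if and only if all $\Gamma_p$ vanish. Indeed, $\cO_X(r\Kt_{X/T,\F})$ is a line bundle for divisible $r$, so it satisfies Koll\'ar's condition. The only remaining requirement, \cite[Definition 3.2(c)]{Pap26b}, is that it restricts to $\cO_{X_p}(r\Kt_{X_p,\F_p})$. Since $\Gamma_p$ is effective, this means $\Gamma_p=0$.

The same construction gives adjunction. Let $(X,\F,\Delta)$ be a triple, and let $\pi$ be a regular first integral of $\F$. Assume that $X_0=\dv\pi$ is a normal prime divisor not contained in $\Supp\Delta$. Then $X$ is smooth along the smooth locus of $X_0$, so restricting $\xi$ defines $\F_0$ and $\Gamma_0$. With $\Delta_0=\Delta|_{X_0}+t\Gamma_0$ we have
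\begin{equation}\label{eq:adj}
\bigl(\Kt_{X,\F}+\Delta+(1-t)X_0\bigr)|_{X_0}=\Kt_{X_0,\F_0}+\Delta_0 .
\end{equation}
The foliation $\F_0$ is algebraically integrable. Indeed, if $\F$ has codimension $q$, its first integrals form a field of transcendence degree $q$, on which $\ord_{X_0}$ is nontrivial and hence divisorial. The residue field supplies $q-1$ independent first integrals of $\F_0$.

\begin{lemma}\label{lem:adj}
Take a toroidal model of $(X,\F,\Delta+(1-t)X_0)$, restricted over $X$. Let $A$ be the log discrepancy of this triple and $E_0$ the strict transform of $X_0$. Then $(X_0,\F_0,\Delta_0)$ is klt if and only if
\begin{equation}\label{eq:neighbours}
A(E_i)>0\quad\text{for every component $E_i\ne E_0$ of $\Sigma$ that meets $E_0$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Sigma_0=(\Sigma-E_0)|_{E_0}$. The logarithmic form $d\pi/\pi$ has residue $1$ along $E_0$, so its kernel in $T_Y(-\log\Sigma)|_{E_0}$ maps isomorphically onto $T_{E_0}(-\log\Sigma_0)$. This kernel contains the restriction of the subbundle defined by $\F_Y$. Hence $(E_0,\Sigma_0)$ is log regular for the transform of $\F_0$, and $K_Y+\Sigma$ and $P$ restrict to their counterparts on $E_0$. These identifications agree with \eqref{eq:adj} at the generic point. So \eqref{eq:N} restricts to the same equation for $(X_0,\F_0,\Delta_0)$, with $N|_{E_0}$ in place of $N$. The claim now follows from Lemma \ref{lem:regular}.
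\end{proof}

\section{Comparison with ordinary pairs and inversion of adjunction}\label{sec:compare}

\subsection{Base ideals on toroidal models}

\begin{theorem}[{\cite[Variant 1.6]{PS14}}]\label{thm:PS}
Let $g\colon W\to B$ be a morphism of projective varieties, let $(W,\Delta_W)$ be an lc pair with $m(K_W+\Delta_W)$ Cartier, and let $H_0$ be very ample on $B$. Then $g_*\cO_W(m(K_W+\Delta_W))\otimes\cO_B(m(\dim B+1)H_0)$ is globally generated.
\end{theorem}

\begin{lemma}\label{lem:positive}
Let $f\colon(Y,\Sigma)\to(B,\Sigma_B)$ be a toroidal morphism of projective snc pairs. Let $0\le C\le\Sigma$ have only horizontal components, let $M$ be semiample, and put
\[
D=K_Y+\Sigma-C+M-f^*(K_B+\Sigma_B).
\]
Let $\mathfrak b_m$ be the base ideal of $mD$ relative to $B$. For every ample divisor $H$ on $B$ there is $\ell\ge1$ such that the base ideal of $|\ell m(D+f^*H)|$ contains $\mathfrak b_m^\ell$ for all sufficiently divisible $m$.
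\end{lemma}

\begin{proof}
Put $H_1=K_B+\Sigma_B+(\dim B+1)H_0$ with $H_0$ very ample, and choose $\ell$ with $\ell H-H_1$ ample. Let $g\colon W\to B$ be the normalisation of the component of the $\ell$-fold product $Y\times_B\dots\times_BY$ that contains the diagonal. Write $p_1,\dots,p_\ell$ for the projections.

The variety $W$ is a connected component of the fibre product of fine saturated log schemes, and the diagonal lifts to it. Since $f$ is log smooth, so is $g$, and its relative logarithmic cotangent bundle is the sum of those of the factors \cite{Kat89}. Thus $W$ is toroidal with a boundary $\Sigma_W$, the pair $(W,\Sigma_W)$ is lc, and
\[
K_W+\Sigma_W-g^*(K_B+\Sigma_B)\sim\textstyle\sum p_i^*\bigl(K_Y+\Sigma-f^*(K_B+\Sigma_B)\bigr).
\]
Horizontal components of $\Sigma$ are cut out by coordinates that do not occur in the monomials defining $f$. So their pullbacks under the $p_i$ are reduced and have no common components, and $\sum p_i^*C\le\Sigma_W$.

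For a general effective $M_W\sim_\Q\sum p_i^*M$, the boundary $\Delta_W=\Sigma_W-\sum p_i^*C+M_W$ is therefore effective and lc, and
\[
K_W+\Delta_W\sim_\Q\textstyle\sum p_i^*D+g^*(K_B+\Sigma_B).
\]
By Theorem \ref{thm:PS}, the sheaf $g_*\cO_W(m\sum p_i^*D)\otimes\cO_B(mH_1)$ is globally generated. Let $\sigma_1,\dots,\sigma_\ell$ be sections of $mD$ over a small affine open subset of $B$. Then $\prod p_i^*\sigma_i$ is an $\cO_B$-linear combination of global sections of this sheaf. Restricting to the diagonal shows that the base ideal of $|m(\ell D+f^*H_1)|$ contains $\mathfrak b_m^\ell$. Finally, add the free system $f^*|m(\ell H-H_1)|$.
\end{proof}

\subsection{The comparison theorem}
For the rest of this section, $R$ is the local ring of a closed point on a smooth curve $U$ over $k$. Let $(X,\F,\Delta)$ be a triple, flat and projective over $R$, such that $T_\F\subset T_{X/R}$ and $L=-(\Kt_{X,\F}+\Delta)$ is ample. Assume that the special fibre $X_0$ is integral and not contained in $\Supp\Delta$.

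\begin{theorem}\label{thm:compare}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X_0$ is normal and $(X_0,\F_0,\Delta_0)$ is klt;
\item[(b)] $(X,\F,\Delta+(1-t)X_0)$ is plt.
\end{enumerate}
If they hold, there is a divisor $\Lambda\ge0$ such that $(X,X_0+\Lambda)$ is plt, $-(K_X+X_0+\Lambda)$ is ample, and
\begin{equation}\label{eq:compare}
(1-t)A_{X,X_0+\Lambda}(v)\le A_{X,\F,\Delta+(1-t)X_0}(v)\quad\text{for every valuation }v.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\overline X$ over a compactification $\overline U$ of $U$ so that $L$ extends to a semiample divisor. Take a toroidal model of $(X,\F,\Delta+(1-t)X_0)$. Functions on $U$ are first integrals, so we may assume that $B$ maps to $\overline U$. Except when applying Lemma \ref{lem:positive}, we work over a small affine neighbourhood of the closed point of $U$.

Each of (a) and (b) implies \eqref{eq:neighbours}, and we construct $\Lambda$ from \eqref{eq:neighbours} alone. Put $Q=f^*(K_B+\Sigma_B)$ and $\lambda=t/(1-t)$. Equation \eqref{eq:N} gives
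\begin{equation}\label{eq:NQ}
N\sim_\Q K_Y+\Sigma-tQ+\mu^*L,\qquad \coeff_{E_0}N=0 .
\end{equation}
The aim is to trade the term $-tQ$ for a boundary.

\emph{Step 1: a section over an open subset of $B$.}
Let $N'=\lceil N\rceil-\Sigma+E_0$. It has coefficient $0$ along $E_0$, and $N'|_{E_0}\ge0$ by \eqref{eq:neighbours}. Moreover
\[
N'-E_0\sim_\Q K_Y+(\lceil N\rceil-N)+\mu^*L-tQ,
\]
and $\mu^*L-tQ$ is nef and big over $B$. Kawamata--Viehweg vanishing gives $R^1f_*\cO_Y(N'-E_0)=0$. So, locally over $B$, the constant section $1$ of $\cO_{E_0}(N')$ lifts to a section $\varphi$ of $\cO_Y(N')$. (This is the argument of the Koll\'ar--Shokurov connectedness lemma.)

The coefficients of $N-N'$ lie in $[0,1]$. Let $C$ be its horizontal part, so that $N-C\ge N'$. By \eqref{eq:NQ},
\begin{equation}\label{eq:D}
D:=K_Y+\Sigma-C+\mu^*L-Q\sim_\Q N-C-(1-t)Q .
\end{equation}
Thus $\varphi^m$ is, locally over $B$, a section of $mD$ whose divisor restricts to $m(N-C)|_{E_0}$. In other words,
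\begin{equation}\label{eq:base}
\mathfrak b_m\cO_{E_0}\supset\cO_{E_0}(-m(N-C)).
\end{equation}

\emph{Step 2: the boundary.}
Since $L$ is ample and $\mu$ is an isomorphism at the generic point of $E_0$, we can write $\mu^*L\sim_\Q f^*H+J$, with $H$ ample on $B$, $J\ge0$ and $E_0\not\subset\Supp J$. By \eqref{eq:neighbours}, we can choose a rational $0<\eta<1$ such that $\bigl(E_0,(\Sigma-E_0-N+\eta J)|_{E_0}\bigr)$ is sub-klt.

Apply Lemma \ref{lem:positive} with the ample divisor $\frac\eta\lambda H$. Take $m>\lambda$, let $\ell mG$ be a general member of $|\ell m(D+\frac\eta\lambda f^*H)|$, and set
\[
\Lambda_Y=\Sigma-N+\eta J+\lambda\bigl(G-(N-C)\bigr).
\]
By \eqref{eq:base}, the restriction of this linear system to $E_0$ has base ideal containing $\cO_{E_0}(-\ell m(N-C))$. In particular $E_0\not\subset\Supp G$. On a log resolution of this base ideal and of the other divisors on $E_0$, the fixed part of $G|_{E_0}$ is at most the pullback of $(N-C)|_{E_0}$. The moving part is smooth and transverse, and it enters $\Lambda_Y$ with coefficient $\lambda/(\ell m)<1$. Hence
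\begin{equation}\label{eq:subklt}
\bigl(E_0,(\Lambda_Y-E_0)|_{E_0}\bigr)\text{ is sub-klt.}
\end{equation}
By \eqref{eq:NQ} and \eqref{eq:D},
\[
K_Y+\Lambda_Y\sim_\Q(tQ-\mu^*L)+\eta J+(\eta f^*H-tQ)\sim_\Q-(1-\eta)\mu^*L .
\]
Write $\mu_*\Lambda_Y=X_0+\Lambda$. Then $-(K_X+X_0+\Lambda)$ is ample and $K_Y+\Lambda_Y=\mu^*(K_X+X_0+\Lambda)$.

\emph{Step 3: properties of $\Lambda$.}
Let $E_i\neq E_0$ be a non-exceptional component of $\Sigma$, with coefficient $n_i$ in $N$. If $E_i$ is invariant, then $n_i\le1-t$, so its coefficient in $\Lambda_Y$ is at least $1-(1+\lambda)n_i\ge0$. If $E_i$ is horizontal, then $n_i\le1$, so its coefficient is at least $1-n_i-\lambda(\lceil n_i\rceil-1)\ge0$. Thus $\Lambda\ge0$.

Now \eqref{eq:subklt} and ordinary inversion of adjunction \cite[Theorem 4.9]{Kol13} show that $(X,X_0+\Lambda)$ is plt. In particular $X_0$ is normal \cite[Proposition 5.51]{KM98}. Since $\Lambda_Y\ge\Sigma-\frac1{1-t}N$, we have
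\[
(1-t)A_{X,X_0+\Lambda}(v)\le(1-t)A_{Y,\Sigma}(v)+v(N),
\]
and Lemma \ref{lem:regular} gives \eqref{eq:compare}. Finally, \eqref{eq:compare} implies (b), and (a) follows from the normality of $X_0$ and Lemma \ref{lem:adj}.
\end{proof}

\begin{corollary}\label{cor:basis}
Suppose that $X_0$ is normal and $(X_0,\F_0,\Delta_0)$ is $t$-K-semistable.
\begin{enumerate}
\item Fix a rational $0<c<1$. For all large $m$, and for the basis type divisor $D$ of any $R$-basis of $H^0(X,mL)$, the conclusions of Theorem \ref{thm:compare} hold for $(X,\F,\Delta+cD)$.
\item The geometric generic fibre is $t$-K-semistable.
\end{enumerate}
\end{corollary}

\begin{proof}
The divisor $D|_{X_0}$ is of basis type and $L-cD\sim_\Q(1-c)L$ is ample. So \eqref{eq:basis} gives condition (a), which proves (1). For (2), a given valuation $v$ is defined over $K$ after a finite extension of $R$, and this extension does not change the special fibre. Its filtration meets $H^0(X,mL)$ in saturated submodules, so some $R$-basis is compatible with it. By (1), $A(v)\ge cS_m(v)$. Let $m\to\infty$ and then $c\to1$.
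\end{proof}

\section{Test configurations of weight zero}\label{sec:tc}

Let $(X,\F,\Delta)$ be a $t$-K-semistable triple of dimension $n$, with $L=-(\Kt_{X,\F}+\Delta)$. Let $(\X,\F_\X,\Delta_\X)$ be a triple with a $\G_m$-action and an equivariant projective morphism $s\colon\X\to\A^1$, equal to $(X,\F,\Delta)\times\G_m$ over $\G_m$. Assume that
\[
\cL=-\bigl(\Kt_{\X,\F_\X}+\Delta_\X+(1-t)\X_0\bigr)
\]
is ample. The form $ds/s$ identifies $\cL$ with $-(\Kt_{\X/\A^1,\F_\X}+\Delta_\X)$.

The graded $k[s]$-module $H^0(\X,m\cL)$ is free, and its homogeneous bases are the homogeneous lifts of eigenbases of $H^0(\X_0,m\cL)$. In the notation of Lemma \ref{lem:product}, they have the form $(s^{-p_i}\tilde\sigma_i)$, where $(\sigma_i)$ is a basis of $H^0(X,mL)$ and $p_i=O(m)$. The \emph{average weight}
\[
\theta_m=\frac1{mN_m}\sum_ip_i
\]
does not depend on the basis. Suppose for a moment that $\Delta_\X=0$. Then the intersection formula defining the mixed Donaldson--Futaki invariant and the standard weight formula \cite[\S3]{BHJ17} give
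\begin{equation}\label{eq:DF}
\DF^{[t]}(\X,\F_\X,\cL)=\frac1{L^n}\Bigl(\frac n{n+1}\overline\cL^{\,n+1}-\overline\cL^{\,n+1}\Bigr)=-\lim_m\theta_m,
\end{equation}
where the bar denotes the natural compactification over $\PP^1$.

\begin{proposition}\label{prop:tc}
If $\theta_m\to0$, then $\X_0$ is a normal variety not contained in $\Supp\Delta_\X$, and the triple $(\X_0,\F_0,\Delta_0)$ given by adjunction is $t$-K-semistable.
\end{proposition}

\begin{proof}
Let $A$ be the log discrepancy of $(\X,\F_\X,\Delta_\X+(1-t)\X_0)$.

\emph{Step 1: a lower bound for $A$.}
Let $w$ be a valuation on $\X$, with restriction $v$ to $k(X)$. Let $\cG_w^x\subset H^0(\X_0,m\cL)$ be spanned by the restrictions of homogeneous sections $\tau$ with $w(\tau)\ge x$. This filtration is multiplicative and $\G_m$-invariant. It is linearly bounded, because $w(s^{-p}\tilde\sigma)=v(\sigma)-pw(s)+O(m)$.

Lifting an eigenbasis compatible with $\cG_w$ shows that $S_m(\cG_w)=\max w(\cD)$, where $\cD$ runs over the basis type divisors of homogeneous bases. Averaging Lemma \ref{lem:product} over a basis attaining this maximum gives
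\[
A(w)-S_m(\cG_w)\ge A_{X,\F,\Delta}(v)-S_m(v)+\theta_mw(s).
\]
The right side tends to $A_{X,\F,\Delta}(v)-S(v)\ge0$. Therefore
\begin{equation}\label{eq:key}
A(w)\ge\limsup_mS_m(\cG_w)\ge0 .
\end{equation}

\emph{Step 2: normality.}
By \eqref{eq:key} the triple is lc. Its lc centres are finite in number, hence $\G_m$-invariant. Let $V$ be the centre of a nontrivial $w$ with $A(w)=0$. Suppose that some component $E$ of $\X_0$ is not contained in $V$. Choose a homogeneous section $\tau$ of some multiple $e\cL$ that vanishes on $V$ but not on $E$. Then
\[
\cG_w^{jw(\tau)}H^0(\X_0,2je\cL)\supset\tau^jH^0(\X_0,je\cL).
\]
For large $j$ the right side has dimension at least $h^0(E,je\cL)$, which grows like $j^n$. So $\limsup S_m(\cG_w)>0$, contradicting \eqref{eq:key}. Thus every lc centre contains all components of $\X_0$.

On the other hand, each component $E$ of $\X_0$ is invariant under $\F_\X$, so
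\[
0\le A(E)=(1-t)(1-\ord_Es)-\coeff_E\Delta_\X\le0 .
\]
Hence $E$ is an lc centre, has multiplicity one in $\X_0$, and is not a component of $\Delta_\X$. It follows that $\X_0$ is integral and is the only lc centre. The triple is therefore plt, and $\X_0$ is normal by Theorem \ref{thm:compare}.

\emph{Step 3: semistability.}
Fix rational numbers $0<c<c'<1$. By \eqref{eq:key} and Theorem \ref{thm:BJ} on $\X_0$, for all large $m$ we have $A(w)\ge c'w(\cD)$ for every $w$ and every $\cD$ as in Step 1. So the triple stays plt when we add $c\cD$. By Lemma \ref{lem:adj}, $(\X_0,\F_0,\Delta_0+cD)$ is klt whenever $D$ is the basis type divisor of an eigenbasis.

It remains to pass to arbitrary bases, which we do by initial degeneration as in \cite[\S7]{BJ20}. Let $v$ be any valuation on $\X_0$. Two filtrations of a vector space have a common compatible basis. So we can choose a basis of $H^0(\X_0,m\cL)$ compatible with $v$ whose lowest weight terms also form a basis. Its divisor $D$ satisfies $v(D)=S_m(v)$.

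The $\G_m$-translates of $D$ extend to a $\Q$-Cartier divisor $\cD'$ on $\X_0\times\A^1$ whose fibre over $0$ comes from this eigenbasis. Apply Theorem \ref{thm:compare} to the product family with boundary $\Delta_0\times\A^1+c\cD'$. It shows that this triple is klt over a punctured neighbourhood of $0$. There the action identifies it with the product family of $(\X_0,\F_0,\Delta_0+cD)$. Hence $A_{\X_0,\F_0,\Delta_0}(v)\ge cS_m(v)$. Let $m\to\infty$ and then $c\to1$.
\end{proof}

\section{Valuative criteria of \texorpdfstring{$\Theta$}{Theta}-reductivity and \texorpdfstring{$S$}{S}-completeness}\label{sec:main}

We use the notation of Section \ref{sec:curves}. The central fibre of a special test configuration is a normal, irreducible and principal divisor. So the polarisation differs from the relative anti-adjoint divisor by a multiple of that fibre, which does not affect $\DF^{[t]}$. In particular such a test configuration is weakly admissible, and the next theorem contains Theorems \ref{thm:theta} and \ref{thm:S}.

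\begin{theorem}\label{thm:main}
Let $(Z^\circ,\F^\circ)\to T^\circ$ be a $\G_m$-equivariant weakly admissible family whose geometric fibres over $\{s\ne0\}$ are $t$-K-semistable. In case $S$, assume the same over $\{u\ne0\}$. In case $\Theta$, assume that the test configuration over $\A^1_K$ has $\DF^{[t]}=0$. Then the family extends uniquely to an equivariant weakly admissible family $(Z,\F_Z)\to T$, and all its geometric fibres are $t$-K-semistable.
\end{theorem}

\begin{proof}
Put $M=-\Kt_{Z^\circ/T^\circ,\F^\circ}$, $\cR_m=H^0(Z^\circ,mM)$ and $\cR=\bigoplus\cR_m$. Any extension is normal, and its fibre over $o$ has codimension two. So it is $\Proj\cR$, with the saturated extension of $\F^\circ$. This proves uniqueness.

Let $k'\subset R$ be the field generated by lifts of a transcendence basis of the residue field. Then $R$ is the local ring of a closed point on a smooth curve over $k'$. Passing to a point above it on the curve over $\overline{k'}$ is a faithfully flat, ind-\'etale base change. The construction above commutes with it, and the assertions to be proved descend. So we may assume that $R$ is the local ring of a closed point on a smooth curve over $k$.

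\emph{Step 1: the graded ring.}
Let $(X,\F)\to\Spec R$ be the family over $\{s=1\}$, and let $A$ be the log discrepancy of $(X,\F,(1-t)X_0)$. Put $Z_s=\dv s$ and $Z_u=\dv u$. The forms $\frac{d\pi}\pi$ and $\frac{d\pi}\pi\wedge\frac{ds}s$ give identifications
\[
L:=-\Kt_{X/R,\F}=-\bigl(\Kt_{X,\F}+(1-t)X_0\bigr),\qquad M=-\bigl(\Kt_{Z^\circ,\F^\circ}+(1-t)(Z_s+Z_u)\bigr).
\]
We have $Z^\circ\setminus Z_s=X\times\G_m$. Let $v$ be the restriction of $w=\ord_{Z_s}$ to $k(X)$. The divisor $Z_s$ has log discrepancy zero for the boundary $(1-t)(Z_s+Z_u)$. So Lemma \ref{lem:product} gives a constant $a\ge A(v)$ with $w(\tilde\sigma)=v(\sigma)-ma$. Hence
\begin{equation}\label{eq:Rees}
\cR_m=\bigoplus_{p\in\mathbb Z}\bigl\{s^{-p}\tilde\sigma\ :\ \sigma\in H^0(X,mL),\ v(\sigma)\ge ma+p\bigr\}.
\end{equation}

As the module of sections of a vector bundle on $T^\circ$, $\cR_m$ is finite and reflexive. It is thus projective, since $T$ is a regular surface. By the graded Nakayama lemma it has a homogeneous basis $(s^{-p_i}\tilde\sigma_i)$. Setting $s=1$ shows that $(\sigma_i)$ is an $R$-basis of $H^0(X,mL)$. Let $D_m$ be its basis type divisor, and put $\theta_m=\frac1{mN_m}\sum p_i$. By \eqref{eq:Rees}, $v(D_m)\ge a+\theta_m$.

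\emph{Step 2: the weights tend to zero.}
For rational $0<c<1$ and all large $m$, Corollary \ref{cor:basis}(1) gives a plt log Fano pair $(X,X_0+\Lambda)$ with
\begin{equation}\label{eq:main}
0\le(1-t)A_{X,X_0+\Lambda}(v)\le A(v)-c\,v(D_m)\le(1-c)a-c\,\theta_m .
\end{equation}
Hence $\limsup\theta_m\le0$. In case $S$, exchanging $s$ and $u$ reverses the grading and replaces $\theta_m$ by $-\theta_m$, so $\theta_m\to0$. In case $\Theta$, the $\theta_m$ are the average weights of the test configuration over $K$. So $\theta_m\to0$ by \eqref{eq:DF}, and the central fibre of that test configuration is $t$-K-semistable by Proposition \ref{prop:tc} over $\overline K$.

Taking $c$ close to $1$ and $m$ large in \eqref{eq:main}, we now fix $\Lambda$ with $A_{X,X_0+\Lambda}(v)<1$.

\emph{Step 3: finite generation.}
If $v$ is trivial, then $\cR$ is finitely generated by \eqref{eq:Rees}. Otherwise $v=b\ord_E$ with $b\ge1$. For small $\eta>0$, the pair $(X,(1-\eta)X_0+\Lambda)$ is klt and log Fano, and $E$ has log discrepancy less than $1$. By \cite[Corollary 1.4.3]{BCHM10}, $E$ lies on a projective $\Q$-factorial model $\rho\colon X'\to X$ with no exceptional divisor other than possibly $E$. The crepant boundary on $X'$ is effective, so $X'$ is of Fano type over $R$. By \cite[Corollary 1.3.2]{BCHM10}, the ring $\bigoplus_{m,j\ge0}H^0(X',m\rho^*L-jE)$ is finitely generated. By \eqref{eq:Rees}, so is $\cR$.

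Thus $Z=\Proj\cR$ is an equivariant projective extension of $Z^\circ$. It is flat because each $\cR_m$ is free, and normal because $\cR$ is a section ring on a normal scheme. Let $\F_Z$ be the saturated extension of $\F^\circ$. The fibre $Z_o$ has codimension two, so $-\Kt_{Z/T,\F_Z}$ is the natural polarisation of $\Proj\cR$. In particular it is $\Q$-Cartier and ample. We keep the notation $M$, $Z_s$, $Z_u$ on $Z$.

\emph{Step 4: $Z_u$ is normal.}
Add to $\Lambda$ a general effective divisor $\Q$-linearly equivalent to $-(K_X+X_0+\Lambda)$. Then $(X,X_0+\Lambda)$ is plt, $K_X+X_0+\Lambda\sim_\Q0$, and $\alpha:=A_{X,X_0+\Lambda}(v)<1$. Let $\Lambda_Z$ be the closure of $\Lambda\times\G_m$, and consider the pairs
\[
\bigl(X\times\A^1,\ (X_0+\Lambda)\times\A^1+X\times0\bigr)\qquad\text{and}\qquad\bigl(Z,\ Z_u+\Lambda_Z+(1-\alpha)Z_s\bigr).
\]
The first is lc, with $\Q$-linearly trivial log canonical divisor. Since $w$ is $\G_m$-invariant and $w(s)=1$, it is the monomial valuation $w(\sum h_is^i)=\min(v(h_i)+i)$. Its log discrepancy for the first pair is therefore $\alpha$. So the two pairs are crepant birational, and the second is lc.

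As $Z_s$ is Cartier and $\alpha<1$, no lc centre of $(Z,Z_u+\Lambda_Z)$ lies in $Z_s$. Outside $Z_s$ this pair is $(X,X_0+\Lambda)\times\G_m$. Hence it is plt, and $Z_u$ is normal.

\emph{Step 5: the new fibre.}
Adjunction \eqref{eq:adj} to $\X=Z_u$ gives a triple $(\X,\F_\X,t\Gamma_\X)$ over $\{u=0\}=\A^1$. It is a test configuration of $(X_0,\F_0,t\Gamma_0)$ as in Section \ref{sec:tc}, with $\cL=M|_\X$ and central fibre $Z_o$. Since $H^0(\X,m\cL)=\cR_m/u\cR_m$, its average weights are the $\theta_m$.

By Proposition \ref{prop:tc}, $Z_o$ is a normal variety not contained in $\Supp\Gamma_\X$. The latter says that the multivector field $\xi$ defining $\F_Z$ does not vanish along $Z_o$. So $(Z,\F_Z)$ is weakly admissible. Restricting $\xi$ first to $\X$ and then to $Z_o$ shows that the triple in Proposition \ref{prop:tc} is the fibre $(Z_o,\F_o,t\Gamma_o)$. This fibre is therefore $t$-K-semistable.
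\end{proof}

\begin{remark}\label{rem:poly}
Suppose that $Z^\circ$ is admissible and $(X_0,\F_0)$ is $t$-K-polystable. In Step 5 we then have $\Gamma_\X=0$, and $\DF^{[t]}(\X)=0$ by \eqref{eq:DF}. So $\X$ is a product test configuration, $\Gamma_o=0$, and the extension is admissible. The applications in \cite[Theorems 1.5--1.7]{Pap26b} use $S$-completeness only when a special fibre is polystable.
\end{remark}

\section{Pencils of cubics and the necessity of the different}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $0<t<\frac12$ and $R=k[\pi]_{(\pi)}$. On $\PP^2$ consider
\[
\Phi=x(y^2+axy+byz+cxz),\qquad\Psi=z(xz+y^2),\qquad\omega=\Phi\,d\Psi-\Psi\,d\Phi .
\]
The form $\omega$ is a section of $\Omega^1_{\PP^2}(6)=T_{\PP^2}(3)$, and it defines the foliation with first integral $\Phi/\Psi$. Put
\[
(a,b,c)=(s,0,\pi)\ \text{ in case }\Theta,\qquad(a,b,c)=(s,u,0)\ \text{ in case }S .
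\]
Give $x,y,z$ the weights $1,0,-1$. Then $\Phi$ and $\Psi$ have weights $1$ and $-1$, so $\omega$ is invariant. It defines an equivariant relative foliation $\F_Z$ on $Z=\PP^2\times T$.

\emph{The differents.}
At each geometric point of $T$ we have $(a,b,c)\ne(0,0,1)$, so $\Phi$ and $\Psi$ are coprime. A curve is then a zero of $\omega$ of order $j\ge1$ exactly when it has multiplicity $j+1$ in a member of the pencil. Every member
\[
\Psi+\lambda\Phi=xz^2+(y^2+\lambda bxy+\lambda cx^2)z+\lambda xy(y+ax)
\]
is reduced: as a polynomial in $z$ it has coprime coefficients, and its discriminant is $y^4$ modulo $x$. The remaining member $\Phi$ is reduced unless $a=b=c=0$, when it is $xy^2$. Hence $K_{\F_Z}=\cO(3)$ and $-\Kt_{Z/T,\F_Z}=\cO(3-6t)$. The family is weakly admissible, with
\[
\Gamma_p=0\quad(p\ne o),\qquad\Gamma_o=\{y=0\}.
\]

\emph{Semistability.}
Degenerate the fibre over $o$ further, through the pencils $\langle xy^2,\,z(xz+\delta y^2)\rangle$ with boundary $t\{y=0\}$. For $\delta\ne0$ these are isomorphic, by rescaling $y$. At $\delta=0$ the form becomes $2x^2yz(y\,dz-z\,dy)$. So the triple induced on the fibre $\delta=0$ is $(\PP^2,\F',t\dv(x^2yz))$, where $\F'$ is the foliation by lines through $(1:0:0)$.

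This foliation is log regular for $\Sigma=\{xyz=0\}$, with subbundle spanned by $x\partial_x$. Each of the three lines has mixed log discrepancy $1-2t$. By Lemma \ref{lem:regular},
\[
A(v)\ge(1-2t)v(\Sigma)+(1-t)A_{\PP^2,\Sigma}(v)\ge(1-2t)A_{\PP^2}(v)\ge S(v).
\]
The last inequality holds because the polarisation is $-(1-2t)K_{\PP^2}$ and $\PP^2$ is K-semistable. So this triple is $t$-K-semistable. By Corollary \ref{cor:basis}(2), so is the fibre of $Z$ over $o$. Apply the same corollary along $\{s=0\}$ and $\{u=0\}$, and then along $\{s=1\}$. It shows that all geometric fibres of $Z\to T$ are $t$-K-semistable.

\emph{Conclusion.}
Over $T^\circ$ we have an admissible family with $t$-K-semistable fibres. In case $\Theta$ the test configuration over $K$ is special. It has $\DF^{[t]}=0$ by \eqref{eq:DF}: since $\omega$ is invariant and the weights of $x,y,z$ sum to zero, the polarisation is equivariantly $-(1-2t)K_{Z/T}$ and $\theta_m=0$. So the hypotheses of \cite[Theorems 1.1 and 1.2]{Pap26b} hold.

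An admissible extension would be normal and flat over $T$, with ample anti-adjoint divisor. By the uniqueness argument in Theorem \ref{thm:main}, it would be $(Z,\F_Z)$. But $\Kt_{Z/T,\F_Z}|_{Z_o}$ has degree $6t-3$, whereas $\Kt_{Z_o,\F_o}$ has degree $5t-3$. This contradicts \cite[Definition 3.2(c)]{Pap26b}. A finite extension of $R$ does not change the fibre over $o$, so it does not remove the obstruction.
\end{proof}

\begin{thebibliography}{ABHLX20}

\bibitem[AH26]{AH26}
H.~Abban and M.~Hattori, \emph{K-moduli for linear systems on Fano varieties}, arXiv:2612.22329.

\bibitem[AK00]{AK00}
D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[ABHLX20]{ABHLX20}
J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

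\bibitem[AHLH23]{AHLH23}
J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BX19]{BX19}
H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 609--656.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[CHL+24]{CHL24}
P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi and L.~Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

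\bibitem[CHL+25]{CHL25}
P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi and L.~Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.

\bibitem[CS25]{CS25}
P.~Cascini and C.~Spicer, \emph{Foliation adjunction}, Math. Ann. \textbf{391} (2025).

\bibitem[Dru17]{Dru17}
S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Kat89]{Kat89}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

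\bibitem[LWX21]{LWX21}
C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021), 1175--1214.

\bibitem[Pap26a]{Pap26a}
T.~S.~Papazachariou, \emph{K-stability of adjoint foliated structures}, arXiv:2605.21995.

\bibitem[Pap26b]{Pap26b}
T.~S.~Papazachariou, \emph{$\Theta$-reductivity and $S$-completeness for adjoint Fano foliated structures}, arXiv:2607.17878, version of July 2026.

\bibitem[PS14]{PS14}
M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Vie83]{Vie83}
E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\end{thebibliography}

\end{document}
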